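\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\hfill$\square$\medbreak}
\newcommand{\proc}[1]{\noindent\textit{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{A short proof of the K-theoretic characterization\\ of Toeplitz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\o ynes proved that a simple dimension group with order unit is the $K^0$-group of a Toeplitz flow if and only if its rational subgroup is noncyclic, and that the flow may be given any finite entropy. The proof rests on two long constructions of Sugisaki. We give a direct and elementary proof. Starting from an arbitrary Bratteli diagram for the group, we obtain equal row sums by rounding in a lattice basis, and we then obtain the words of the flow from the pigeonhole principle. The flow of entropy $t$ is defined on $\lfloor \e^t\rfloor+2$ symbols.
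\end{abstract}

\section{Introduction}

Toeplitz flows, introduced by Jacobs and Keane \cite{JK}, are the subshifts generated by non-periodic sequences in which every entry repeats along an arithmetic progression. Like all Cantor minimal systems, they are classified up to strong orbit equivalence by their ordered $K^0$-groups \cite{GPS}. H\o ynes \cite{Ho} determined which groups occur: they are the simple dimension groups whose order unit is divisible by infinitely many natural numbers. Moreover, each such group occurs together with each finite entropy.

The hard direction is to construct the flow from the group, and it has two parts. The first is to find a Bratteli diagram for the group whose incidence matrices have equal row sums (the ERS-property). Gjerde and Johansen \cite{GJ} showed that Toeplitz flows have such diagrams, and constructed them for divisible groups. Handelman \cite{Ha} treated groups with a unique state, and Melleray \cite{M} gave a related tower construction, again under a divisibility assumption. For the general case, H\o ynes extracts the ERS-property from the proof of Sugisaki's theorem on almost one-to-one extensions \cite{S3}.

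The second part is to pass from an ERS diagram to a Toeplitz flow of given entropy. Without the entropy this was done by Sugisaki in \cite{S1}. To prescribe the entropy, H\o ynes checks that the modifications of diagrams made in \cite{S2} preserve equal row sums. The closest recent work is that of Cecchi-Bernales and Donoso \cite{CD}, who simplify and strengthen the theorem of \cite{S2} by splitting vertices, ordering the resulting diagram and passing to an $S$-adic subshift. Their results cover every strong orbit equivalence class and also control word complexity, neither of which we attempt. They obtain Toeplitz flows when an ERS diagram is available, so their work replaces the second part of the argument.

In this paper each part is settled by one short lemma. For the first, we cut every tower whose height is a multiple of $p$ into nearly identical pieces of height $p$ (Lemma \ref{lem:ers}). Only polynomially many different pieces exist, so the new diagram has few vertices. For the second, we form exponentially many concatenations of the words already chosen. They have only polynomially many frequency vectors, so one frequency vector is shared by as many words as we need (Lemma \ref{lem:words}). We never order a diagram or construct an extension, we need no estimates of multinomial coefficients, and zero entropy is not a separate case. The characterization uses only two substantial outside results, both foundational: the Effros--Handelman--Shen theorem and the computation of $K^0$ from towers.

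Several ingredients are old. Creating entropy by duplicating vertices without changing the dimension group is the strategy of \cite{BH}, \cite{S2} and \cite{CD}. Prescribing the entropy of a minimal subshift through a hierarchy of word lists goes back to Grillenberger \cite{G}. The polynomial bound on frequency vectors is the starting point of the method of types in information theory \cite{CK}.

\section{Main results}

The four theorems below are those of \cite[Section 2]{Ho}, with the size of the alphabet added in Theorem \ref{th:real}. The terms are explained in Section \ref{sec:def}. Throughout the paper $t$ is a real number with $0\leq t<\infty$.

\begin{theorem}\label{th:char}
An ordered group $(G,G^+)$ is order isomorphic to the $K^0$-group of a Toeplitz flow of entropy $t$ if and only if it is a simple dimension group with a noncyclic rank one subgroup $H$ satisfying $H\cap G^+\neq\{0\}$.
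\end{theorem}

\begin{theorem}\label{th:real}
Suppose that $(G,G^+,u)$ is a simple dimension group with order unit and that $\Q(G,u)$ is noncyclic. Then some Toeplitz flow $(X,T)$ on $\lfloor \e^t\rfloor+2$ symbols has the following properties:
\begin{enumerate}[(i)]
\item $(K^0(X,T),K^0(X,T)^+,\one)\cong(G,G^+,u)$;
\item $h(T)=t$;
\item the continuous eigenvalues of $T$ are the numbers $\e^{2\pi\ii s}$ with $s\in\Q(G,u)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:three}
Up to isomorphism, the following classes of ordered groups with order unit coincide:
\begin{itemize}
\item[$\mathcal T_t$:] the $K^0$-groups of Toeplitz flows of entropy $t$;
\item[$\mathcal G$:] the simple dimension groups with noncyclic rational subgroup;
\item[$\mathcal B$:] the groups $K_0(V,E)$ of simple Bratteli diagrams with the ERS-property.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:simplex}
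Let $K$ be a metrizable Choquet simplex and let $(Y,S)$ be an odometer. Among the Toeplitz flows of entropy $t$ whose simplex of invariant probability measures is affinely homeomorphic to $K$, there are
\begin{enumerate}[(i)]
\item uncountably many, no two of which are orbit equivalent;
\item uncountably many with maximal equicontinuous factor $(Y,S)$, no two of which are strong orbit equivalent.
\end{enumerate}
\end{theorem}

\section{Basic concepts and background results}\label{sec:def}

We write $\N=\{1,2,\dots\}$, and $\|\cdot\|$ for the maximum norm.

\subsection{Toeplitz flows}

Let $\Lambda$ be a finite alphabet and let $T$ be the shift on $\Lambda^\Z$, so $(Tx)(i)=x(i+1)$. A sequence $\eta\in\Lambda^\Z$ is a \emph{Toeplitz sequence} if for each $i\in\Z$ there is $p\in\N$ such that $\eta$ is constant on $i+p\Z$. Equivalently, every neighbourhood of $\eta$ contains $\{T^{sp}\eta\mid s\in\Z\}$ for some $p\in\N$. A \emph{Toeplitz flow} $(X,T)$ is the orbit closure of a non-periodic Toeplitz sequence. It is an infinite minimal subshift, and therefore a Cantor minimal system.

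The \emph{entropy} of a subshift $(X,T)$ is $h(T)=\lim_{\ell\to\infty}\frac1\ell\log c_X(\ell)$, where $c_X(\ell)$ is the number of words of length $\ell$ occurring in $X$. A number $\lambda$ is a (continuous) \emph{eigenvalue} if $\varphi\circ T=\lambda\varphi$ for some nonzero continuous $\varphi\colon X\to\mathbb C$. In a minimal system $|\varphi|$ is constant, and the eigenvalues form a subgroup of the unit circle.

\subsection{Bratteli diagrams and dimension groups}

A \emph{Bratteli diagram} $(V,E)$ is specified by nonempty finite sets $V_0,V_1,\dots$ with $|V_0|=1$, and nonnegative integer matrices $M_n\colon\Z^{V_{n-1}}\to\Z^{V_n}$ with no zero row or column. The entries of these \emph{incidence matrices} count edges. For $n\geq m$ put $M_{n,m}=M_n\cdots M_{m+1}$, with $M_{m,m}$ the identity. The diagram is \emph{simple} if for every $m$ there is $n>m$ such that $M_{n,m}$ is strictly positive, i.e.\ has no zero entry. As in \cite{Ho}, we exclude the trivial diagrams that have only finitely many infinite paths.

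The vector $u_n=M_{n,0}(1)\in\N^{V_n}$ is the vector of \emph{heights} at level $n$. The ordered group $K_0(V,E)$ is the inductive limit of
\[
\Z=\Z^{V_0}\xrightarrow{M_1}\Z^{V_1}\xrightarrow{M_2}\Z^{V_2}\longrightarrow\cdots,
\]
where each term has the coordinatewise order. Its order unit is the common image of the $u_n$. We shall twice use the fact that an inductive limit is unchanged by passing to a subsequence of its terms.

The diagram has the \emph{ERS-property} if, for each $n$, all rows of $M_n$ have the same sum. This holds exactly when each $u_n$ is a constant vector $(p_n,\dots,p_n)$, and the row sums of $M_{n,m}$ are then $p_n/p_m$.

If all incidence matrices are strictly positive, then for $n>m$, $v\in V_m$ and $v'\in V_n$,
\begin{equation}\label{eq:large}
M_{n,m}(v',v)\ \geq\sum_{z\in V_{m+1}}M_{n,m+1}(v',z)\ \geq\ \frac{u_n(v')}{\|u_{m+1}\|}.
\end{equation}
The two inequalities come from $M_{n,m}=M_{n,m+1}M_{m+1}$ and $u_n=M_{n,m+1}u_{m+1}$, respectively.

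A \emph{dimension group} is a countable, directed, unperforated ordered abelian group with the Riesz interpolation property. It is torsion free. It is \emph{simple} if every nonzero positive element is an order unit.

\begin{theorem}[\cite{EHS}; see also \cite{E}]\label{th:EHS}
The group of a simple Bratteli diagram is a simple dimension group. Every noncyclic simple dimension group with order unit is isomorphic to $K_0(V,E)$ for a diagram whose incidence matrices are all strictly positive.
\end{theorem}

The \emph{rational subgroup} $\Q(G,u)$ consists of those $g\in G$ with $pg=mu$ for some $p\in\N$ and $m\in\Z$. The map $g\mapsto m/p$ identifies it with a subgroup of $\Q$ containing $\Z$. We say that $p\in\N$ \emph{divides} $u$ if $u\in pG$, that is, if $1/p\in\Q(G,u)$. By B\'ezout's identity, a reduced fraction $m/p$ lies in $\Q(G,u)$ exactly when $p$ divides $u$, and the divisors of $u$ are closed under least common multiples. Thus $\Q(G,u)$ is noncyclic if and only if $u$ has arbitrarily large divisors.

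\subsection{The $K^0$-group of a Cantor minimal system}

For a Cantor minimal system $(X,T)$, the group $K^0(X,T)$ is the quotient of $C(X,\Z)$ by the subgroup $\{g\circ T-g\mid g\in C(X,\Z)\}$. Its positive cone consists of the classes of nonnegative functions, and its order unit $\one$ is the class of the constant $1$.

A \emph{tower partition} is a finite partition of $X$ into nonempty clopen sets $T^iZ(w)$, where $w\in W$ and $0\leq i<\ell(w)$. Its \emph{base} is $\bigcup_{w\in W}Z(w)$.

\begin{theorem}[\cite{HPS}; see also {\cite[Section 1.4]{DHS}}]\label{th:HPS}
The group $K^0(X,T)$ is a simple dimension group. Let $\mathcal P_j=\{T^iZ_j(w)\mid w\in W_j,\ 0\leq i<\ell_j(w)\}$, $j\geq0$, be successively finer tower partitions whose atoms generate the topology and whose bases decrease to a single point. Then $K^0(X,T)$ is order isomorphic to the limit of the maps $L_j\colon\Z^{W_{j-1}}\to\Z^{W_j}$, where
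\[
L_j(w',w)=\#\{\,0\leq i<\ell_j(w')\mid T^iZ_j(w')\subseteq Z_{j-1}(w)\,\},
\]
and $\one$ is represented by the vector $(\ell_0(w))_{w\in W_0}$.
\end{theorem}

The following standard facts are used only for Theorem \ref{th:simplex}. A \emph{state} of $(G,G^+,u)$ is a positive homomorphism $G\to\mathbb R$ sending $u$ to $1$, and $\mathrm{Inf}(G)$ is the common kernel of the states. We write $\mathrm{Aff}(K)$ for the continuous affine real functions on $K$.

\begin{enumerate}[(F1)]
\item Let $K$ be a metrizable Choquet simplex, $G$ a countable torsion free abelian group, and $\theta\colon G\to\mathrm{Aff}(K)$ a homomorphism with uniformly dense image and $\theta(u)=1$. Let $G^+$ consist of $0$ and the $g$ for which $\theta(g)$ is strictly positive. Then $(G,G^+,u)$ is a simple dimension group with state space $K$, and $\mathrm{Inf}(G)=\ker\theta$ \cite{EHS,E}.
\item The invariant probability measures of a Cantor minimal system form a simplex affinely homeomorphic to the state space of its $K^0$-group \cite{HPS}.
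\item Two Cantor minimal systems are strong orbit equivalent if and only if their $K^0$-groups are isomorphic as ordered groups with order unit. They are orbit equivalent if and only if the same holds for the quotients $K^0/\mathrm{Inf}(K^0)$ \cite{GPS}.
\item The maximal equicontinuous factor of a minimal system is determined up to conjugacy by the group of eigenvalues. The odometer $\varprojlim\Z/q_n\Z$, where $q_n\mid q_{n+1}$ and $q_n\to\infty$, has the eigenvalues $\e^{2\pi\ii s}$ with $s\in\bigcup_n q_n^{-1}\Z$ (cf.\ \cite[Chapter 5]{W}).
\end{enumerate}

\section{Proofs of the main results}

Lemma \ref{lem:ers} takes us from the group to an ERS diagram, Lemma \ref{lem:words} from the diagram to lists of words, and Lemma \ref{lem:flow} from the lists to a flow. Lemma \ref{lem:eigen} gives the eigenvalues and the converse direction. The last two lemmas are routine, and we prove them for completeness.

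\begin{lemma}\label{lem:ers}
Let $(G,G^+,u)$ be a simple dimension group with $\Q(G,u)$ noncyclic. Then $(G,G^+,u)$ is the group of an ERS diagram with strictly positive incidence matrices, whose vertex sets $U_j$ and heights $p_j$ satisfy $p_j\to\infty$ and $\frac1{p_j}\log|U_j|\to0$.
\end{lemma}

\proc{Proof.}
Take a diagram $(V,E)$ for $(G,G^+,u)$ as in Theorem \ref{th:EHS}, and fix a level $m$. We shall insert a level of constant height between $m$ and a later level $n$.

Let $k=|V_m|$, and let $d$ be the greatest common divisor of the entries of $u_m$. The homomorphism $x\mapsto x\cdot u_m$ maps $\Z^{V_m}$ onto $d\Z$. Hence $\Z^{V_m}$ has a basis $b_1,\dots,b_k$ with $b_1\cdot u_m=d$ and $b_s\cdot u_m=0$ for $s>1$. Put $c=\sum_s\|b_s\|$. Since $d$ divides $u$, taking least common multiples gives arbitrarily large multiples $p$ of $d$ that divide $u$. Choose one with $p>c\,\|u_{m+1}\|$. As $u\in pG$, there is $n>m$ such that $p$ divides every entry of $u_n$.

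Let $y=\sum_s y_sb_s$ be the row of $M_{n,m}$ indexed by $v'\in V_n$. Then $y\cdot u_m=u_n(v')=ap$ for some $a\in\N$, so $y_1=ap/d$. Write each integer $y_s$ as a sum $y_{s,1}+\dots+y_{s,a}$ of terms equal to $\lfloor y_s/a\rfloor$ or $\lceil y_s/a\rceil$, and put $x_i=\sum_s y_{s,i}b_s$. Since $y_1/a=p/d$ is an integer, $y_{1,i}=p/d$ for all $i$. Therefore
\[
y=x_1+\dots+x_a,\qquad x_i\cdot u_m=p,\qquad \|x_i-y/a\|\leq c.
\]
By \eqref{eq:large}, each entry of $y/a$ is at least $p/\|u_{m+1}\|>c$. So the entries of $x_i$ are positive, and $x_i\cdot u_m=p$ shows that they are at most $p$.

Let $U$ be the set of all vectors $x_i$ obtained from all the rows; then $|U|\leq p^k$. Let $A$ be the $U\times V_m$ matrix whose row indexed by $x$ is $x$ itself. Let $B(v',x)$ be the number of times $x$ occurs in the decomposition of row $v'$. Then $A$ is strictly positive, $B$ has no zero column, and
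\[
BA=M_{n,m},\qquad Au_m=(p,\dots,p).
\]

Perform this step first with $m=0$, and then repeatedly with $m$ equal to the preceding $n$. At the $j$th step $k$ is known before $p=p_j$ is chosen, so we may require $p_j\geq j$ and $k\log p_j\leq p_j/j$. We obtain a sequence
\[
\Z^{V_0}\xrightarrow{A_1}\Z^{U_1}\xrightarrow{B_1}\Z^{V_{n_1}}\xrightarrow{A_2}\Z^{U_2}\xrightarrow{B_2}\Z^{V_{n_2}}\longrightarrow\cdots
\]
with limit $(G,G^+,u)$. The levels $V_0,U_1,U_2,\dots$, with the strictly positive matrices $A_1$, $A_2B_1$, $A_3B_2,\dots$, form the required diagram.
\ep

\begin{definition}
A \emph{list} is a nonempty set of words over $\Lambda$, all of the same length. A list $W'$ is \emph{built from} a list $W$ if there are $\alpha,\omega\in W$ such that every $w'\in W'$ is a concatenation of words of $W$ that begins with $\alpha$, ends with $\omega$, uses every word of $W$, and uses $\alpha$ only once. The \emph{content} of $w'$ is the vector in $\Z^W$ recording how often each word of $W$ is used. The \emph{content matrix} is the $W'\times W$ matrix whose rows are these vectors.
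\end{definition}

\begin{lemma}\label{lem:words}
Let $(V,E)$ be an ERS diagram with strictly positive incidence matrices, whose heights satisfy $p_n\to\infty$ and $\frac1{p_n}\log|V_n|\to0$. Let $|\Lambda|=\lfloor\e^t\rfloor+2$. There are lists $W_0=\Lambda,W_1,W_2,\dots$, each built from the preceding one, with word lengths $\ell_j\to\infty$ and content matrices $L_j\colon\Z^{W_{j-1}}\to\Z^{W_j}$, such that
\begin{enumerate}[(i)]
\item $\frac1{\ell_j}\log|W_j|\to t$;
\item $\varinjlim(\Z^{W_j},L_j)$, with order unit $(1,\dots,1)\in\Z^{W_0}$, is isomorphic to $K_0(V,E)$.
\end{enumerate}
\end{lemma}

\proc{Proof.}
Put $k_n=\lfloor\e^{tp_n}\rfloor+2$. Then
\begin{equation}\label{eq:k}
\frac{\log(k_n-1)}{p_n}>t\quad\text{for every }n,\qquad\text{and}\qquad\frac{\log(k_n|V_n|)}{p_n}\longrightarrow t.
\end{equation}
We choose levels $0=n_0<n_1<\cdots$ and lists $W_j$ with $\ell_j=p_{n_j}$. Each word of $W_j$ will be labelled by a vertex of $V_{n_j}$, and each vertex will label exactly $k_{n_j}$ words. Thus (i) will follow from \eqref{eq:k}. To begin, label the $k_0$ letters of $W_0=\Lambda$ by the single vertex of $V_0$.

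Suppose that $m=n_j$ and $W_j=\{w_1,\dots,w_N\}$ have been chosen, so that $N=k_m|V_m|$. For $n>m$ write $r=p_n/p_m$. Choose $n=n_{j+1}$ so large that every entry of $M_{n,m}$ is at least $k_m$ and
\begin{equation}\label{eq:count}
\frac{(k_m-1)^{r-N}}{r^N}\ \geq\ k_n|V_n|.
\end{equation}
The first condition holds for large $n$ by \eqref{eq:large}. For the second, take logarithms and divide by $p_n$. By \eqref{eq:k}, the left side tends to $\frac1{p_m}\log(k_m-1)>t$ and the right side tends to $t$.

Fix $v'\in V_n$, and consider the concatenations
\begin{equation}\label{eq:shape}
w_1\;z_1z_2\cdots z_{r-N}\;w_2w_3\cdots w_N,\qquad z_i\in W_j\setminus\{w_1\},
\end{equation}
in which, for each $v\in V_m$, exactly $M_{n,m}(v',v)$ of the $r$ factors have label $v$. To produce them, fix a sequence of labels for the $z_i$ in which each $v$ appears $M_{n,m}(v',v)-k_m$ times. These numbers are nonnegative and add up to $r-N$. Each $z_i$ can then be chosen in at least $k_m-1$ ways, so there are at least $(k_m-1)^{r-N}$ such words. Their contents lie in $\{1,\dots,r\}^N$. By \eqref{eq:count}, at least $k_n|V_n|$ of them have one and the same content $c_{v'}$.

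For each $v'\in V_n$ in turn, select $k_n$ of these words that have not been selected for an earlier vertex, and label them $v'$. This is possible because at most $k_n(|V_n|-1)$ words have been taken. The selected words form $W_{j+1}$. By \eqref{eq:shape} this list is built from $W_j$, with $\alpha=w_1$ and $\omega=w_N$.

Let $C_{j+1}$ be the $V_{n_{j+1}}\times W_j$ matrix with rows $c_{v'}$. Let $D_j$ be the $W_j\times V_{n_j}$ matrix with $D_j(w,v)=1$ if $w$ has label $v$, and $D_j(w,v)=0$ otherwise. The condition on the labels of the factors says that $C_{j+1}D_j=M_{n_{j+1},n_j}$. Every word with label $v'$ has content $c_{v'}$, so $D_{j+1}C_{j+1}=L_{j+1}$. Hence both groups in (ii) are the limit of
\[
\Z^{V_0}\xrightarrow{D_0}\Z^{W_0}\xrightarrow{C_1}\Z^{V_{n_1}}\xrightarrow{D_1}\Z^{W_1}\xrightarrow{C_2}\Z^{V_{n_2}}\longrightarrow\cdots,
\]
and their order units agree because $D_0(1)=(1,\dots,1)$.
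\ep

\begin{lemma}\label{lem:flow}
Let $W_0=\Lambda,W_1,W_2,\dots$ be lists, each built from the preceding one, with word lengths $\ell_j\to\infty$ and content matrices $L_j$. There is a Toeplitz flow $X\subseteq\Lambda^\Z$ with $h(T)=\lim_j\frac1{\ell_j}\log|W_j|$ and $K^0(X,T)\cong\varinjlim(\Z^{W_j},L_j)$, where $\one$ corresponds to $(1,\dots,1)\in\Z^{W_0}$.
\end{lemma}

\proc{Proof.}
Let $\alpha_j,\omega_j\in W_j$ be the common first and last factors of the words of $W_{j+1}$. A \emph{$j$-parsing} of $x\in\Lambda^\Z$ is a division of $\Z$ into intervals on each of which $x$ reads a word of $W_j$. The sequences that have a $j$-parsing form a nonempty subshift, and these subshifts decrease with $j$. Let $X$ be their intersection.

Parsings are unique. This is clear for $j=0$. Inductively, a $(j+1)$-parsing subdivides into the unique $j$-parsing, and its intervals begin exactly where that parsing uses $\alpha_j$.

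Let $Z_j(w)$ be the closed set of $x\in X$ whose $j$-parsing has the word $w$ on the interval $[0,\ell_j)$. By uniqueness, the sets $T^iZ_j(w)$ with $w\in W_j$ and $0\leq i<\ell_j$ form a partition $\mathcal P_j$ of $X$, and so they are clopen. Every orbit meets every atom, since each word of $W_{j+1}$ uses all of $W_j$. The partitions become finer and their bases $Z_j$ decrease.

In a $(j+1)$-parsing each word is preceded by $\omega_j$ and followed by $\alpha_j$. Hence the atom of $\mathcal P_{j+1}$ containing $x$ determines $x$ on $[-\ell_j,\ell_j]$, and the atoms form a basis of the topology. It follows that $X$ is minimal, and $X$ is infinite because $|\mathcal P_j|\geq\ell_j$. All points of $Z_{j+1}$ read $\omega_j\alpha_j$ on $[-\ell_j,\ell_j)$, so $\bigcap_jZ_j$ is a single point $\eta$. Since $T^{\ell_{j+1}}Z_{j+1}=Z_{j+1}$, this block repeats in $\eta$ with period $\ell_{j+1}$. Thus $\eta$ is a Toeplitz sequence and $(X,T)$ is a Toeplitz flow. Theorem \ref{th:HPS} now gives $K^0(X,T)$.

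Finally, every word of $W_j$ occurs in $X$, and a word of length $s\ell_j$ in $X$ is determined by $s+1$ words of $W_j$ and an offset. So $|W_j|\leq c_X(\ell_j)$ and $c_X(s\ell_j)\leq\ell_j|W_j|^{s+1}$. Letting $s\to\infty$ gives
\[
h(T)\leq\frac{\log|W_j|}{\ell_j}\leq\frac{\log c_X(\ell_j)}{\ell_j},
\]
and the right side tends to $h(T)$.
\ep

The next lemma is well known. The link between divisors of $\one$ and eigenvalues appears in \cite[Theorem 2.2]{O}, with a proof that \cite{Ho} attributes to Host.

\begin{lemma}\label{lem:eigen}
If $(X,T)$ is a Toeplitz flow, then $H=\Q(K^0(X,T),\one)$ is noncyclic, and the eigenvalues of $T$ are the numbers $\e^{2\pi\ii s}$ with $s\in H$.
\end{lemma}

\proc{Proof.}
Let $\eta\in X$ be a Toeplitz sequence and let $N\in\N$. Choose a clopen neighbourhood $O$ of $\eta$ containing none of $T\eta,\dots,T^N\eta$, and choose $p$ with $T^{sp}\eta\in O$ for all $s\in\Z$. Let $Y\subseteq X$ be a minimal set for $T^p$. The finitely many sets $T^iY$ are all minimal for $T^p$, so any two are equal or disjoint, and they cover $X$ because $T$ is minimal. We may therefore assume that $\eta\in Y$, and then $Y\subseteq O$. Let $q\in\N$ be least with $T^qY=Y$. The sets $Y,\dots,T^{q-1}Y$ form a clopen partition of $X$, so $\one=q[1_Y]$. Also $q>N$, because $T^q\eta\in O$. Thus $\one$ has arbitrarily large divisors, and $H$ is noncyclic.

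Let $\varphi\circ T=\lambda\varphi$, with $\varphi$ normalized by $\varphi(\eta)=1$. The Toeplitz property, applied to the neighbourhood $\{|\varphi-1|<1\}$, gives $p$ with $|\lambda^{sp}-1|<1$ for all $s\in\Z$. This forces $\lambda^p=1$, so all eigenvalues are roots of unity. As they form a group, it remains to show that $\e^{2\pi\ii/p}$ is an eigenvalue exactly when $p$ divides $\one$.

Now $p$ divides $\one$ if and only if $g\circ T-g\equiv1\pmod p$ for some $g\in C(X,\Z)$. This congruence says that $\e^{2\pi\ii g/p}$ is an eigenfunction for $\e^{2\pi\ii/p}$. Conversely, every eigenfunction $\varphi$ for $\e^{2\pi\ii/p}$ is a scalar multiple of one of this form, because $\varphi^p$ is invariant and hence constant.
\ep

\proc{Proof of Theorem \ref{th:real}.}
Lemmas \ref{lem:ers}, \ref{lem:words} and \ref{lem:flow}, applied in this order, give a Toeplitz flow on $\lfloor\e^t\rfloor+2$ symbols satisfying (i) and (ii). Property (iii) follows from (i) and Lemma \ref{lem:eigen}.
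\ep

\proc{Proof of Theorem \ref{th:char}.}
For a Toeplitz flow, $K^0(X,T)$ is a simple dimension group by Theorem \ref{th:HPS}, and the subgroup $H$ of Lemma \ref{lem:eigen} has the required properties. Conversely, given $G$ and $H$, take a nonzero $u\in H\cap G^+$. It is an order unit because $G$ is simple, and $H\subseteq\Q(G,u)$ because $H$ has rank one. So $\Q(G,u)$ is noncyclic and Theorem \ref{th:real} applies.
\ep

\proc{Proof of Theorem \ref{th:three}.}
Theorem \ref{th:real} gives $\mathcal G\subseteq\mathcal T_t$, and Theorem \ref{th:HPS} with Lemma \ref{lem:eigen} gives $\mathcal T_t\subseteq\mathcal G$. Lemma \ref{lem:ers} gives $\mathcal G\subseteq\mathcal B$. Now take a simple ERS diagram; after passing to a subsequence of levels, its matrices are strictly positive. Its heights $p_n$ divide the order unit. If they were bounded, then eventually $M_n$ would have row sums $1$ and hence a single column. So eventually $M_n=(1)$, which is the excluded trivial case. Hence $\mathcal B\subseteq\mathcal G$.
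\ep

\proc{Proof of Theorem \ref{th:simplex}.}
We follow the deduction in \cite{Ho}. Fix $x_0\in K$ and a countable dense subgroup $F$ of $\{f\in\mathrm{Aff}(K)\mid f(x_0)=0\}$. For a noncyclic group $H$ with $\Z\subseteq H\subseteq\Q$ and a countable torsion free abelian group $J$, put
\[
G=H\oplus F\oplus J,\qquad u=(1,0,0),\qquad\theta(s,f,z)=s+f.
\]
Since $H$ is dense in $\mathbb R$, the image of $\theta$ is dense in $\mathrm{Aff}(K)$. By (F1), $G$ becomes a simple dimension group with state space $K$ and $\mathrm{Inf}(G)\cong J$. Its rational subgroup is $H$. Theorem \ref{th:real} and (F2) give a Toeplitz flow with group $G$, entropy $t$ and simplex $K$.

For (i), take $J=0$ and let $H$ vary. There are uncountably many choices, and the rational subgroup, as a subset of $\Q$, is preserved by isomorphisms that respect the order unit. By (F3), different choices give flows that are not orbit equivalent.

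For (ii), let $H$ be the group attached to $(Y,S)$ in (F4). By Theorem \ref{th:real}(iii), the maximal equicontinuous factor is then $(Y,S)$. Let $J$ range over the pairwise non-isomorphic groups $\Z[1/q: q\in P]$, where $P$ is a set of primes. Since $\mathrm{Inf}(G)\cong J$, (F3) shows that no two of the flows are strong orbit equivalent.
\ep

\section{Examples}

We illustrate the two main steps with numbers.

\begin{example}\upshape
Take heights $u_m=(2,3)$ and the basis $b_1=(-1,1)$, $b_2=(3,-2)$. The row $y=(18,20)$ describes a tower of height $96$, which we cut into three pieces of height $p=32$. We have $y=96b_1+38b_2$ and $38=13+13+12$. The rounding in Lemma \ref{lem:ers} gives
\[
(18,20)=(7,6)+(7,6)+(4,8).
\]
This row contributes the two vertices $(7,6)$ and $(4,8)$ to the new level, each of height $32$.
\end{example}

\begin{example}\upshape
Let $G=\Z[1/2]$, $u=1$ and $t=\log2$. The diagram with one vertex at each level and $p_n=2^n$ already satisfies the hypotheses of Lemma \ref{lem:words}. The alphabet has four letters, say $a,b,c,d$. At the first step \eqref{eq:count} reads $3^{r-4}/r^4\geq2^r+2$, which holds for $r=64$. So $W_1$ consists of $2^{64}+2$ words $a\,z\,bcd$ with $z\in\{b,c,d\}^{60}$, all rearrangements of one another. At every later step, too, all the selected words have the same content. The resulting Toeplitz flow has entropy $\log2$ and is strong orbit equivalent to the dyadic odometer. The first systems of positive entropy in this class were found by Boyle and Handelman \cite{BH}.
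\end{example}

\end{document}
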